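# Simpler Analysis of Evolving Discretization via a Single Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghazi, Kamath, Kumar, and Manurangsi (2022) showed that, for many mechanisms, the privacy curve of a $k$-fold self-composition can be approximated in time $\mathrm{polylog}(k)$. We give a short proof of their theorem, for the same algorithm and with explicit constants. The original proof chains together $\Theta(\log k)$ couplings and then solves two interlocking recurrences for their failure probabilities. Ours uses one coupling and one union bound, and its only external ingredient is Hoeffding's inequality. The same argument gives their two-stage theorem with its stated constants, and it covers compositions of different mechanisms.

## 1 Introduction

A system that uses differential privacy (DP) usually accesses its data many times, and it must report a guarantee for all of these accesses together. The guarantee has the following form (Dwork et al., 2006a,b).

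**Definition 1.1 (DP).** A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(x)\in A]\le e^{\varepsilon}\Pr[\mathcal M(x')\in A]+\delta$ for every event $A$ and every two datasets $x,x'$ that differ in one entry.

The least such $\delta$, as a function of $\varepsilon$, is the *privacy curve* of $\mathcal M$. Computing the optimal privacy parameters of a composition is #P-complete (Murtagh & Vadhan, 2016). One therefore allows additive errors $\varepsilon_{\rm err}$ in $\varepsilon$ and $\delta_{\rm err}$ in $\delta$.

**Numerical Composition.** A privacy curve can be encoded by a *privacy loss random variable* (PRV), and composing mechanisms amounts to adding independent PRVs. Numerical accountants round the PRVs to a grid and convolve them (Meiser & Mohammadi, 2018; Sommer et al., 2019), usually by FFT (Koskela et al., 2020). With one fixed grid, Gopi et al. (2021) handle $k$-fold self-composition in time $\widetilde O(\sqrt k)$.

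Ghazi et al. (2022), henceforth GKKM, let the grid grow coarser and wider as the composition proceeds. Two stages give time $\widetilde O(k^{1/4})$. Their main theorem shows that $\log_2 k$ stages give time $\mathrm{polylog}(k)$.

**Our Contributions.** We analyze the algorithms of GKKM through a single lemma (Lemma 3.3). From it, we

- prove (Section 3) their main theorem and its running time, under slightly weaker conditions on the parameters;
- obtain (Section 3.2) the extensions to different mechanisms and to arbitrary $k$, which GKKM state without proof for the multi-stage algorithm;
- recover (Section 4) their two-stage theorem with the same constants.

**Proof Overview.** Each stage makes two kinds of error. It rounds to a grid, and its FFT wraps large values around. Rounding is handled by Hoeffding's inequality, so the difficulty is wrap-around.

For $t$ stages, GKKM (Appendix C) pass from the exact distribution to the output through a chain of $2t+2$ distributions and couple each with the next. The wrap-around probability of a stage is a tail probability of a *computed* distribution. Bounding it requires the accuracy of the earlier stages, which in turn depends on their wrap-around probabilities. This gives two recurrences, solved by a joint induction with constants growing like $8^t$.

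We instead run the algorithm on *samples*. Put $k$ independent samples at the leaves of a tree and add them up twice, once exactly and once with the algorithm's rounding and wrap-around. The rounding errors on any one level are independent, bounded, and centered, *whether or not wrap-around has occurred below them*. So we can bound all exact partial sums and all accumulated rounding errors directly, knowing nothing about the computed distributions. When these quantities are all small, no wrap-around occurs anywhere. The chain, the gluing of couplings, the total variation estimates, and the recurrences are all unnecessary.

**Related Work.** The algorithms and theorems are due to GKKM, as is the use of Hoeffding's inequality once per stage. Theirs is the only earlier proof we know. Mean-preserving discretization, coupling approximation, and the concentration of rounding errors come from Gopi et al. (2021). So does the tail bound that we reprove as Lemma 2.1, a form of which appears in Kasiviswanathan & Smith (2014).

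Writing the error of a computed sum as a sum of local errors is classical in numerical analysis (Higham, 2002, Chapter 4). Lampis (2014) and Hallman & Ipsen (2022) control random rounding errors at all nodes of a summation tree simultaneously. In privacy accounting, Feldman & Shenfeld (2026) unfold repeated squaring into a tree with independent leaves and couple the exact and computed sums. They add likelihood ratios, bound relative errors in the worst case, and do not truncate between stages, so wrap-around does not arise there. Our contribution is the observation that such a tree coupling removes the recursion from the analysis of wrap-around.

## 2 Preliminaries

Logarithms are natural unless a base is shown, and $\varepsilon_{\rm err},\delta_{\rm err}\in(0,1]$. We write $Y\oplus Y'$ for a sum of independent random variables, and $Y^{\oplus n}$ for a sum of $n$ independent copies of $Y$.

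### 2.1 Privacy Loss Random Variables

Let $P,Q$ be distributions with densities $p,q$ relative to a common measure. Their *PRV* is $Y=\log(q(\omega)/p(\omega))$ with $\omega\sim Q$. Their privacy curve is
$$\delta_Y(\varepsilon):=\mathbb E\big[(1-e^{\varepsilon-Y})_+\big]=\sup_A\big(Q(A)-e^\varepsilon P(A)\big).$$
The first expression defines $\delta_Y$ for any random variable $Y$. Let $\varepsilon_Y(\delta)$ be the least $\varepsilon\ge0$ such that, for all events $A$,
$$Q(A)\le e^\varepsilon P(A)+\delta\qquad\text{and}\qquad P(A)\le e^\varepsilon Q(A)+\delta. \tag{1}$$
When $\delta_Y$ is the privacy curve of a mechanism, the two conditions are equivalent, and $\varepsilon_Y$ is the quantity used by GKKM. For an arbitrary pair $(P,Q)$, their theorem needs both conditions. Appendix A verifies these two remarks.

The PRV of $(P\times P',Q\times Q')$ is $Y\oplus Y'$. Applying (1) to events that depend only on the first coordinate gives
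$$\varepsilon_Y(\delta)\le\varepsilon_{Y\oplus Y'}(\delta). \tag{2}$$

**Lemma 2.1.** *If $Y$ is a PRV with $\varepsilon_Y(\delta)<\infty$ and $0<\alpha\le1$, then $\Pr[|Y|\ge\varepsilon_Y(\delta)+\alpha]\le4\delta/\alpha$.*

*Proof.* Let $\varepsilon=\varepsilon_Y(\delta)$, $A=\{q\ge e^{\varepsilon+\alpha}p\}$, and $B=\{p\ge e^{\varepsilon+\alpha}q\}$. The probability in question is $Q(A\cup B)$. By (1), $Q(A)\le e^{-\alpha}Q(A)+\delta$, so $Q(A)\le\delta/(1-e^{-\alpha})\le2\delta/\alpha$. Likewise $P(B)\le2\delta/\alpha$, and $Q(B)\le P(B)$. ∎

### 2.2 Coupling Approximation

**Definition 2.2 (Gopi et al., 2021).** We write $|Y-Y'|\le_\eta r$ if $Y$ and $Y'$ can be realized on one probability space so that $\Pr[|Y-Y'|>r]\le\eta$.

The function $y\mapsto(1-e^{\varepsilon-y})_+$ is nondecreasing with values in $[0,1]$. Hence $|Y-Y'|\le_{\delta_{\rm err}}\varepsilon_{\rm err}$ implies, for all $\varepsilon$,
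$$\delta_{Y'}(\varepsilon+\varepsilon_{\rm err})-\delta_{\rm err}\ \le\ \delta_Y(\varepsilon)\ \le\ \delta_{Y'}(\varepsilon-\varepsilon_{\rm err})+\delta_{\rm err}. \tag{3}$$

**Lemma 2.3 (Hoeffding, 1963).** *Let $\xi_1,\dots,\xi_m$ be independent with mean zero, each confined to an interval of length $h$. For $\eta\in(0,1)$,*
$$\Pr\Big[|\xi_1+\dots+\xi_m|>h\sqrt{\tfrac m2\log\tfrac2\eta}\Big]\le\eta.$$

### 2.3 Discretization Procedure

Let $\lfloor x\rceil_h$ be the multiple of $h$ nearest to $x$, with ties rounded down. Let $L\in h\cdot(\frac12+\mathbb Z_{>0})$, and let $W$ take values in $(-L,L]$. The procedure $\mathsf{DiscretizeRV}(W,h,L)$ rounds $W$ and then adds the constant that restores the mean. In other words, it returns the distribution of $W+\xi$, where
$$\xi:=\big(\lfloor W\rceil_h-W\big)-\mathbb E\big[\lfloor W\rceil_h-W\big]. \tag{4}$$
We call $\xi$ the *rounding error of $W$ at mesh $h$*. Whatever the distribution of $W$, this error is a function of $W$, has mean zero, and lies in an interval of length $h$.

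## 3 Multi-Stage Recursive Composition

Let $x \bmod 2L$ denote the representative of $x$ in $(-L,L]$, and let $W^{\oplus_L n}:=W^{\oplus n}\bmod 2L$. We state the algorithm of GKKM with general arities. Taking every $k_i=2$ gives their $\mathsf{RecursiveSelfComposePRV}$.

> **Algorithm 1** (Composition by evolving discretization; GKKM)
>
> **Input:** PRV $Y$, arities $k_1,\dots,k_t$ with product $k$, mesh sizes $h_1,\dots,h_t$, and truncation parameters $L_1\le\dots\le L_t$ with $L_i\in h_i\cdot(\frac12+\mathbb Z_{>0})$.
>
> 1. Let $Y_0$ be $Y$ conditioned on $Y\in(-L_1,L_1]$.
> 2. For $i=1,\dots,t$, let $Y_i\leftarrow\mathsf{DiscretizeRV}(Y_{i-1},h_i,L_i)^{\oplus_{L_i}k_i}$, computed by FFT of length $2L_i/h_i$.
> 3. Return $Y_t$.

**Theorem 3.1 (GKKM, Theorem 5.1).** *Let $Y$ be a PRV and let $k=2^t$ with $t\ge1$. Fix $0<\eta\le\frac{\delta_{\rm err}}{4k}$ and put $\gamma:=\frac{\varepsilon_{\rm err}\delta_{\rm err}}{32\,t\,k^{1.5}}$. Run Algorithm 1 with every $k_i=2$ and*
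$$h_i=\frac{\varepsilon_{\rm err}}{t\sqrt{2^{t-i}\log\frac2\eta}},\qquad L_i\ \ge\ \varepsilon_{Y^{\oplus2^i}}(\gamma)+2i\,h_i\sqrt{\tfrac12\log\tfrac2\eta}.$$
*Then $|Y^{\oplus k}-Y_t|\le_{\delta_{\rm err}}\varepsilon_{\rm err}$.*

GKKM use the same formula for $h_i$. They take $\eta=\delta_{\rm err}/2^{O(t)}$ and $\gamma=\varepsilon_{\rm err}\delta_{\rm err}/2^{O(t)}$, and their lower bound on $L_i$ has an extra term $3h_i$. For $\eta=\delta_{\rm err}/(4k)$ and $\delta_{\rm err}\le\frac12$, we get
$$h_i=\Omega\bigg(\frac{\varepsilon_{\rm err}}{t^{1.5}\sqrt{2^{t-i}\log(1/\delta_{\rm err})}}\bigg),$$
as in their statement.

For the running time, we charge unit cost for arithmetic, for evaluating the CDF of $Y$, and for obtaining $\mathbb E[Y_0]$.

**Corollary 3.2.** *Given an upper bound $\varepsilon_{\rm up}\ge\varepsilon_{\rm err}$ on $\max_{1\le i\le t}\sqrt{2^{t-i}}\,\varepsilon_{Y^{\oplus2^i}}(\gamma)$, the privacy curve of $Y^{\oplus k}$ can be approximated in the sense of (3) in time*
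$$\widetilde O\bigg(\frac{\varepsilon_{\rm up}\,t^2\sqrt{t+\log(1/\delta_{\rm err})}}{\varepsilon_{\rm err}}\bigg).$$

This implies the bound $\widetilde O\big(\varepsilon_{\rm up}t^{2.5}\sqrt{\log(1/\delta_{\rm err})}/\varepsilon_{\rm err}\big)$ of GKKM.

As an example, recall that $n$ compositions of an $(\varepsilon_0,\delta_0)$-DP mechanism are $\big(\varepsilon_0\sqrt{2n\log(1/\delta')}+n\varepsilon_0(e^{\varepsilon_0}-1),\ n\delta_0+\delta'\big)$-DP for every $\delta'\in(0,1)$ (Dwork et al., 2010). If $\varepsilon_0\le k^{-1/2}$ and $\delta_0\le\gamma/(2k)$, we may therefore take $\varepsilon_{\rm up}=O(\sqrt{\log(1/\gamma)})$. For fixed error tolerances, the running time is then $\mathrm{polylog}(k)$.

### 3.1 Analysis

We first bound the error of Algorithm 1 for arbitrary parameters. Let $n_i:=k_1\cdots k_i$. For $\eta\in(0,1)$ and $1\le j\le i\le t$, let
$$r_{i,j}:=h_j\sqrt{\frac{n_i}{2n_{j-1}}\log\frac2\eta},\qquad r_i:=\sum_{j=1}^i r_{i,j}.$$
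By convention, $n_0=1$, $r_0=0$, and $L_0=L_1$.

**Lemma 3.3.** *The output of Algorithm 1 satisfies $|Y^{\oplus k}-Y_t|\le_\Delta r_t$, where*
$$\Delta:=\sum_{i=0}^t\frac k{n_i}\Big(i\eta+\Pr\big[|Y^{\oplus n_i}|\ge L_i-r_i\big]\Big).$$

*Proof.* Consider the tree with $k$ leaves on level $0$ and its root on level $t$, in which each node on level $i\ge1$ has $k_i$ children. Level $i$ has $k/n_i$ nodes.

**The coupling.** Each node $v$ gets an exact value $S_v$ and a computed value $Z_v$. Independently at each leaf, draw $S_v\sim Y$. Set $Z_v=S_v$ if $S_v\in(-L_1,L_1]$, and otherwise draw $Z_v$ afresh from $Y_0$. Thus $Z_v\sim Y_0$.

For a node $v$ on level $i\ge1$, set
$$S_v:=\sum_u S_u,\qquad Z_v:=\Big(\sum_u(Z_u+\xi_u)\Big)\bmod 2L_i,$$
where $u$ ranges over the children of $v$, and $\xi_u$ is the rounding error (4) of $Z_u$ at mesh $h_i$.

Nodes on the same level depend on disjoint sets of leaves, so their values are independent. The formula for $Z_v$ is therefore stage $i$ of the algorithm, performed on samples. Hence $S_v\sim Y^{\oplus n_i}$ and $Z_v\sim Y_i$.

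**The good event.** For $v$ on level $i$ and $1\le j\le i$, let $E_{v,j}$ be the sum of $\xi_u$ over the $n_i/n_{j-1}$ descendants $u$ of $v$ on level $j-1$. These errors are independent, have mean zero, and lie in intervals of length $h_j$. By Lemma 2.3, $\Pr[|E_{v,j}|>r_{i,j}]\le\eta$.

So the total rounding error below $v$, namely $E_v:=\sum_{j=1}^iE_{v,j}$, satisfies $\Pr[|E_v|>r_i]\le i\eta$. By a union bound, with probability at least $1-\Delta$,
$$|S_v|<L_i-r_i\quad\text{and}\quad|E_v|\le r_i\qquad\text{for every level } i\text{ and every node } v \text{ on it}. \tag{5}$$

**No wrap-around on the good event.** Assume (5). We check from the leaves upward that $Z_v=S_v+E_v$. At a leaf, $|S_v|<L_1$ and $E_v=0$, so this holds. If it holds at the children $u$ of a node $v$ on level $i$, then
$$\sum_u(Z_u+\xi_u)=\sum_uS_u+\sum_u(E_u+\xi_u)=S_v+E_v.$$
By (5), this number lies in $(-L_i,L_i)$, so reducing it modulo $2L_i$ leaves it unchanged. At the root we conclude that $|Z_v-S_v|=|E_v|\le r_t$. ∎

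**Putting it together (proof of Theorem 3.1).** Here $n_i=2^i$ and $h_j\sqrt{2^{i-j}}=h_i$. Hence $r_i=i\,h_i\sqrt{\log(2/\eta)}$, and in particular $r_t=\varepsilon_{\rm err}$.

The hypothesis on $L_i$ reads $L_i\ge\varepsilon_{Y^{\oplus2^i}}(\gamma)+\sqrt2\,r_i$. Put $\alpha:=\frac{\varepsilon_{\rm err}}{2t\sqrt k}$. For $i\ge1$ we have $r_i\ge r_1=2\sqrt2\,\alpha$, so $(\sqrt2-1)r_i\ge\alpha$ and
$$L_i-r_i\ \ge\ \varepsilon_{Y^{\oplus2^i}}(\gamma)+\alpha.$$
The same inequality holds for $i=0$, by (2) and $L_0-r_0\ge L_1-r_1$.

By Lemma 2.1, each probability in $\Delta$ is at most $4\gamma/\alpha=\delta_{\rm err}/(4k)$. The same bound holds for $\eta$, so
$$\Delta\ \le\ \frac{\delta_{\rm err}}4\sum_{i\ge0}\frac{i+1}{2^i}\ =\ \delta_{\rm err}.\qquad∎$$

**Runtime analysis (proof of Corollary 3.2).** Take $\eta=\delta_{\rm err}/(4k)$ and
$$N:=\Big\lceil3t\sqrt{\log(2/\eta)}\cdot\varepsilon_{\rm up}/\varepsilon_{\rm err}\Big\rceil.$$
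The lower bound on $L_i$ in Theorem 3.1 is at most $\big(\varepsilon_{\rm up}/\varepsilon_{\rm err}+\sqrt2\big)\,t\sqrt{\log(2/\eta)}\,h_i\le Nh_i$. So we may take $L_i=(N+\frac12)h_i$, which increases with $i$. Every stage then works with $2N+1$ points. The total time is $O(tN\log N)$ and the memory is $O(N)$. ∎

### 3.2 Heterogeneous Compositions

To compose different PRVs $Y^1,\dots,Y^k$, compute one distribution at each node of the tree. Leaf $\ell$ holds $Y^\ell$ conditioned on $(-L_1,L_1]$. A node on level $i$ discretizes its children's distributions with parameters $(h_i,L_i)$ and convolves them modulo $2L_i$.

In the proof of Lemma 3.3, draw $S_v\sim Y^\ell$ at leaf $\ell$. Then each $Z_v$ has the distribution computed at $v$. Lemma 2.3 does not require identical distributions, so the rest of the proof is unchanged. A node $v$ on level $i$ contributes $i\eta+\Pr[|S_v|\ge L_i-r_i]$ to $\Delta$.

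Thus Theorem 3.1 holds for $Y^1\oplus\dots\oplus Y^k$ once $\varepsilon_{Y^{\oplus2^i}}(\gamma)$ is replaced by the maximum of $\varepsilon_{S_v}(\gamma)$ over the nodes on level $i$. With the same replacement in $\varepsilon_{\rm up}$, the running time is $O(kN\log N)$. This is $\widetilde O(k)$ whenever $N=\mathrm{polylog}(k)$.

If $k$ is not a power of two, append copies of the zero PRV (the case $P=Q$) until there are $2^t$ inputs, where $t=\lceil\log_2k\rceil$. For self-composition, the parameters for $2^t$ copies of $Y$ remain valid by (2). Each level has at most three distinct distributions, since at most one of its nodes has both kinds of leaf below it. The running time is therefore still $O(tN\log N)$.

## 4 Two-Stage Composition

When $k$ is a perfect square, $\mathsf{TwoStageSelfComposePRV}$ of GKKM is Algorithm 1 with $t=2$ and $k_1=k_2=\sqrt k$.

**Theorem 4.1 (GKKM, Theorem 3.1).** *Let $Y$ be a PRV and let $\eta:=\delta_{\rm err}/(8\sqrt k+16)$. Run the two-stage algorithm with*
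$$h_1=\frac{\varepsilon_{\rm err}}{k^{0.5}\sqrt{2\log(1/\eta)}},\qquad h_2=\frac{\varepsilon_{\rm err}}{k^{0.25}\sqrt{2\log(1/\eta)}},$$
$$L_1\ge\max\Big\{\varepsilon_Y\big(\tfrac{\varepsilon_{\rm err}\delta_{\rm err}}{16k^{1.25}}\big),\ \varepsilon_{Y^{\oplus\sqrt k}}\big(\tfrac{\varepsilon_{\rm err}\delta_{\rm err}}{64k^{0.75}}\big)\Big\}+\frac{\varepsilon_{\rm err}}{k^{0.25}},$$
$$L_2\ge\max\Big\{\varepsilon_{Y^{\oplus k}}\big(\tfrac{\varepsilon_{\rm err}\delta_{\rm err}}{16}\big)+2\varepsilon_{\rm err},\ L_1\Big\}.$$
*Then $|Y^{\oplus k}-Y_2|\le_{\delta_{\rm err}}\varepsilon_{\rm err}$.*

*Proof.* Apply Lemma 3.3 with $2\eta$ in place of $\eta$. Then $r_1=\varepsilon_{\rm err}/(2k^{0.25})$ and $r_2=\varepsilon_{\rm err}$. The rounding terms in $\Delta$ sum to $(\sqrt k+2)\cdot2\eta=\delta_{\rm err}/4$. Lemma 2.1 bounds the tail terms as follows.

| Level | Nodes | $\delta$ | $\alpha$ | Nodes $\times\ 4\delta/\alpha$ |
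|---|---|---|---|---|
| $0$ | $k$ | $\varepsilon_{\rm err}\delta_{\rm err}/(16k^{1.25})$ | $\varepsilon_{\rm err}/k^{0.25}$ | $\delta_{\rm err}/4$ |
| $1$ | $\sqrt k$ | $\varepsilon_{\rm err}\delta_{\rm err}/(64k^{0.75})$ | $\varepsilon_{\rm err}/(2k^{0.25})$ | $\delta_{\rm err}/8$ |
| $2$ | $1$ | $\varepsilon_{\rm err}\delta_{\rm err}/16$ | $\varepsilon_{\rm err}$ | $\delta_{\rm err}/4$ |

Hence $\Delta\le\frac78\delta_{\rm err}$. ∎

## 5 Conclusions and Discussion

Once all stages share a probability space, the accuracy of evolving discretization follows from two estimates: the exact partial sums are small, and the rounding errors on each level concentrate. Privacy is used only for the first. Lemma 3.3 itself applies to arbitrary independent summands.

The lemma is explicit for every choice of arities, so it may help in tuning the number of stages, a direction raised by GKKM. Like them, we combine the errors of different levels by the triangle inequality, which costs a factor $t$ in the mesh size. We leave open whether $\sqrt t$ suffices for this algorithm.

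## Appendix A: Comparison of Conventions

The proofs above do not use this appendix. It explains why our conventions do not weaken the theorems of GKKM.

**For mechanisms, the two conditions in (1) agree.** Write $H_\varepsilon(Q\|P):=\sup_A(Q(A)-e^\varepsilon P(A))$. Passing to complements gives
$$H_\varepsilon(P\|Q)=1-e^\varepsilon+e^\varepsilon H_{-\varepsilon}(Q\|P).$$
Regard the privacy curve $\delta_{\mathcal M}$ of a mechanism as a function on $\mathbb R$, as in the definition of Gopi et al. (2021) that GKKM adopt. Adjacency is symmetric, so taking the supremum over adjacent datasets gives $\delta_{\mathcal M}(\varepsilon)=1-e^\varepsilon+e^\varepsilon\delta_{\mathcal M}(-\varepsilon)$. Hence, if $H_\varepsilon(Q\|P)=\delta_{\mathcal M}(\varepsilon)$ for all $\varepsilon$, then also $H_\varepsilon(P\|Q)=\delta_{\mathcal M}(\varepsilon)$.

**For general pairs, both conditions are needed.** Take $P=(\frac12,\frac12)$, $Q=(1-e^{-20},e^{-20})$, $k=2$, $\varepsilon_{\rm err}=1$, and $\delta_{\rm err}<e^{-20}$. Since $Y\le\log2$, the first condition alone would give $\varepsilon_{Y^{\oplus2}}(\delta)\le2\log2$ for every $\delta$. The parameters of GKKM would then permit some $L_1\le7$, making the output always at least $-7$. But $\Pr[Y^{\oplus2}<-18]\ge e^{-20}$, so the claimed coupling would not exist.

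**Ranges of parameters.** An upper bound on $\varepsilon_{\rm err}$ is implicit in GKKM, whose tail bound requires $\alpha<1$. For $\varepsilon_{\rm err}>1$, Theorem 3.1 and its proof hold with $1$ in place of $\varepsilon_{\rm err}$ in the definitions of $\gamma$ and $\alpha$. The condition $\varepsilon_{\rm up}\ge\varepsilon_{\rm err}$ pays for the additive term in $L_i$. It is explicit in their two-stage running time and implicit in their multi-stage one.

**Truncation.** GKKM condition on $|Y|\le L_1$. We omit the endpoint $-L_1$ because their discretization procedure requires support in $(-L_1,L_1]$.

Their analysis also uses that the tails of $Y_0^{\oplus n}$ are no heavier than those of $Y^{\oplus n}$. This can fail. If $Y$ is the PRV on $\{\pm1,\pm2\}$ with masses proportional to $e^{y/2}$ and $L_1=\frac32$, then
$$\Pr\big[|Y_0^{\oplus3}|>\tfrac12\big]=1>\Pr\big[|Y^{\oplus3}|>\tfrac12\big].$$
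The comparison does hold up to a factor $\Pr[|Y|\le L_1]^{-n}$, so the gap is minor. Our proof does not need it, because (5) involves only the untruncated sums.
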